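\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bN}{\mathbb N}
\newcommand{\bF}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tot}{Tot}

\title{Ring spectra which are $E_n$ for every $n$ but not $E_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Proofs that a ring spectrum has no $E_\infty$ structure usually find an
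obstruction to an $E_n$ structure for some finite $n$. We show that no such
obstruction need exist, even for a finite spectrum. We construct a finite ring
spectrum, and also a connective ring spectrum of finite type, whose
multiplication refines to an $E_n$ structure for every $n$ but not to an
$E_\infty$ structure.

We also show that this cannot happen for the $p$-completion of a finite
spectrum or of a connective spectrum of finite type. The two examples are
therefore $E_\infty$ rationally and after completion at each prime, so the
existence of $E_\infty$ structures does not obey a local-global principle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Basterra and Mandell \cite{BM13} proved that the Brown--Peterson spectrum is an
$E_4$ ring. Lawson \cite{Law18} proved that at the prime $2$ it is not an
$E_\infty$ ring, by showing that it is not an $E_{12}$ ring. This is the usual
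form of a non-existence theorem: one finds a relation among power operations
which fails, and the relation uses only a finite stage of the filtration
\[
 E_1\to E_2\to E_3\to\cdots\to E_\infty .
\]
It leads to a basic question. \emph{If the multiplication of a ring spectrum
refines to an $E_n$ structure for every $n$, does it refine to an $E_\infty$
structure?} A compatible sequence of refinements has a limit, so the issue is
whether compatibility can be arranged. One might expect that it can, at least
when the spectrum is small.

We answer the question in the negative.

\begin{thmA}
There are homotopy commutative ring spectra $R$ and $R'$ such that:
\begin{enumerate}
\item $R$ is a finite spectrum.
\item $R'$ is connective, its homotopy groups are finitely generated, and
$\pi_0R'=\bZ$.
\item Each of $R$ and $R'$ has an $E_n$ refinement for every finite $n$.
\item Neither $R$ nor $R'$ has an $E_\infty$ refinement.
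\end{enumerate}
\end{thmA}

The examples are built from a quadric. Put
\begin{equation}\label{eq:D}
 P=\bZ[x_1,y_1,x_2,y_2,x_3,y_3],\qquad f=x_1y_1+x_2y_2+x_3y_3,\qquad
 D=P/(\fm f+\fm^5),
\end{equation}
where $\fm$ is the ideal generated by the variables. The homogeneous parts of
$D$ are $D_j=P_j$ for $j\le2$ and $D_j=(P/f)_j$ for $j=3,4$. Thus $D$ is free
abelian of rank $183$. We will have
\[
 R\simeq \bS^{\oplus183}\oplus\bS^1\oplus\bS^3\oplus\bS^{-5}\oplus
 \Sigma^{-2}\bS/3,\qquad H_0(R;\bZ)=D .
\]
Let $a,b,c$ generate the homology of $R$ in degrees $1,3,-5$. Each refinement of
$R$ determines a rational Massey product $\langle a,b,c\rangle\in D\otimes\bQ$.
The proof consists of three statements about its component in $D_2\otimes\bQ$.
\begin{itemize}
\item For each $n$ there is an $E_n$ refinement in which this component is
$\pm2^kf/3$, with $k$ depending on $n$ (Section~\ref{sec:examples}).
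\item Modulo $D_2$ the component depends only on the homotopy multiplication,
so it is never zero (Section~\ref{sec:massey}).
\item An $E_\infty$ refinement has a $2$-adic Frobenius endomorphism, which
forces the component to be zero (Sections~\ref{sec:frobenius} and
\ref{sec:lemmas}).
\end{itemize}
Section~\ref{sec:graded} collects the facts about graded rings needed for the
construction, and Theorem~A is proved in Section~\ref{sec:proofA}.

Our second result, Theorem~B of Section~\ref{sec:proofB}, gives a positive
answer to the question for $p$-completions of finite spectra and of connective
spectra of finite type. It follows that all $p$-completions of $R$ and $R'$
have $E_\infty$ refinements, as do their rationalizations.

\subsection*{Related work}
Noel \cite{Noe14} and Lawson \cite{Law15} gave $H_\infty$ structures which do
not come from $E_\infty$ structures; Noel's example already fails to be $E_3$.
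Burklund \cite{Bur22} showed that $\bS/p^q$ is $E_n$ when $q$ is large relative
to $n$, while no such Moore spectrum is $E_\infty$ (see \cite{MNN15}). In that
family the spectrum changes with $n$. We know of no earlier example of a single
ring spectrum which is $E_n$ for all $n$ and not $E_\infty$.

The proof uses several existing ideas. Proposition~\ref{prop:quadric} is an
elementary instance of Burklund's principle that enough divisibility kills the
obstructions to an $E_n$ structure on a quotient. The Frobenius is that of
Nikolaus and Scholze \cite{NS18}, and it is studied as an endomorphism by Yuan
\cite{Yua23}. The idea that a Frobenius endomorphism forces Massey products to
vanish goes back to the motivation for \cite{DGMS75}. Johnson and Noel
\cite{JN14} use rational Massey products to show that a ring map has no
$E_\infty$ refinement, and we apply this test to lifts of Frobenius. The
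quadric $f$ is the one in Koblitz's example of an ideal without divided powers
\cite[\S3]{BO78}. Theorem~B is a compactness argument in the manner of Sullivan
\cite{Sul74} and Wilkerson \cite{Wil76}, and may be known to experts.

\subsection*{Conventions/Terminology}
We work with $\infty$-categories as in \cite{Lur17}. A \emph{ring spectrum} is
a commutative monoid in the stable homotopy category. An \emph{$E_n$
refinement} of it is an $E_n$ ring together with an isomorphism of monoids in
that category. We write $\otimes$ for the smash product, and homology is
integral unless other coefficients are shown.

\section{Graded $E_n$ rings}\label{sec:graded}

Our examples carry an auxiliary grading with finitely many nonzero parts, which
limits the operations that have to be defined. This section records the
standard constructions we need. Throughout, $1\le n\le\infty$.

\subsection{Weights and truncations}
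An $\bN^r$-graded spectrum is a family $X=(X_d)_{d\in\bN^r}$ of spectra. We call
$d$ the \emph{weight}, order weights componentwise, and use the Day convolution
product. For a spectrum $K$ we write $K(d)$ for $K$ placed in weight $d$.
Regrading along a homomorphism $\bN^r\to\bN$ is symmetric monoidal, and so is
$X\mapsto\bigoplus_dX_d$.

The truncation $X_{\le d}$ is obtained by replacing $X_e$ with $0$ whenever
$e\not\le d$. Objects supported on these weights $e$ form a tensor ideal. Hence
truncation is a localization compatible with the tensor product
\cite[\S2.2.1]{Lur17}, and $X\to X_{\le d}$ is a map of $E_n$ rings, or of
modules, whenever $X$ is one.

A graded $E_n$ ring $A$ is \emph{connected} if the unit $\bS\to A_0$ is an
equivalence. In that case $A=\bS\oplus\bar A$, where $\bar A$ is a nonunital
$E_n$ ring. Limits of nonunital $E_n$ rings are computed on underlying graded
spectra.

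For $d\ne0$ the higher tensor powers of $K(d)$ have no part of weight $d$. So
$K(d)$ has a unique nonunital $E_n$ structure, and every map $K(d)\to K'(d)$ is
uniquely a map of nonunital $E_n$ rings.

\subsection{Attaching cells}

\begin{lem}\label{lem:filtration}
Let $C$ be a graded $E_\infty$ ring and $C\to M$ a map of $C$-modules. Let $F$
be the free $E_n$ $C$-algebra on $M$ with this map as its unit. Then $F$ has a
natural exhaustive filtration which begins with $C\to M$ and has $j$th quotient
\[
 \big(E_n(j)_+\otimes(M/C)^{\otimes_Cj}\big)_{h\Sigma_j}.
\]
\end{lem}
\begin{proof}
Regard $C\to M=M=\cdots$ as a filtered $E_0$ algebra and form the free filtered
$E_n$ algebra on it. The colimit and associated graded functors are symmetric
monoidal and preserve colimits, so they commute with this construction. The
colimit is therefore $F$, and the associated graded is the free $E_n$ algebra
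on the module $M/C$.
\end{proof}

\begin{lem}\label{lem:top}
Let $A=A_{\le d}$ be a connected graded $E_n$ ring, with $d\ne0$, and let
$K\to A_d$ be a map of spectra. Then the cofiber of $K(d)\to A$ is a graded
$E_n$ ring under $A$.
\end{lem}
\begin{proof}
Work with nonunital algebras in graded spectra supported on the weights
$0<e\le d$, with the truncated tensor product. Here the tensor product of
$K(d)$ with any object is zero, so the free algebra on $K(d)$ is $K(d)$.

For every algebra $I$, the natural map $I\oplus K(d)\to I\amalg K(d)$ is an
equivalence. For free $I$ this follows from the formula for a free algebra. A
general $I$ is the geometric realization of its bar resolution by free
algebras, and both sides commute with realizations.

The pushout of $\bar A\leftarrow K(d)\to0$ is the realization of a simplicial
algebra with terms $\bar A\amalg K(d)^{\amalg j}$. Hence the forgetful functor
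preserves this pushout.
\end{proof}

\begin{lem}\label{lem:principal}
Let $C$ be a connected graded $E_\infty$ ring, $F$ an $E_n$ $C$-algebra, and
$d\neq0$. Suppose that $(F/C)_{\le d}=K(d)$. Then there is a pullback square of
graded $E_n$ rings
\[
\begin{CD}
 C_{\le d} @>>> F_{\le d}\\
 @VVV @VVV\\
 \bS @>>> \bS\oplus K(d).
\end{CD}
\]
\end{lem}
\begin{proof}
Truncate the square given by base change along $C\to\bS$. The induced map of
horizontal cofibers is the truncation of $F/C\to\bS\otimes_C(F/C)$. It is an
equivalence because $C$ is connected.
\end{proof}

\section{Massey products and Frobenius}

In this section we obtain the two constraints on a refinement. The first holds
for all $E_1$ refinements. The second needs the full $E_\infty$ structure.

\subsection{Massey products modulo the integers}\label{sec:massey}
We use that $E_1$ algebras over $H\bZ$ are modeled by differential graded
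algebras, and that rational $E_\infty$ rings are modeled by commutative ones
\cite[\S7.1.4]{Lur17}. Let $A$ be an $E_1$ ring such that
\begin{equation}\label{eq:odd}
 \text{any two classes of odd degree in $H_*(A;\bQ)$ have product zero.}
\end{equation}
Given three such classes, choose representing cycles $a,b,c$ and chains $r,s$
with $dr=ab$ and $ds=bc$. Put
\[
 \langle a,b,c\rangle=[rc+as]\in H_*(A;\bQ).
\]
By \eqref{eq:odd} this Massey product is always defined and has no
indeterminacy. It is preserved by $E_1$ maps between rings satisfying
\eqref{eq:odd}. If $A$ is $E_\infty$, it is trilinear over the even part of
$H_*(A;\bQ)$.

\begin{prop}\label{prop:fractional}
Let $A$ be a ring spectrum satisfying \eqref{eq:odd}. Let $a,b,c\in H_*(A)$
have odd degree, and suppose that $ab=0$. Then the Massey products
$\langle a,b,c\rangle$ of any two $E_1$ refinements of $A$ differ by an element
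in the image of $H_*(A)\to H_*(A;\bQ)$.
\end{prop}
\begin{proof}
The class $bc$ is torsion, so it is the Bockstein of some
$\xi\in H_*(A;\bQ/\bZ)$. Two choices of $\xi$ differ by the image of a rational
class of odd degree. By \eqref{eq:odd}, the product $a\xi\in H_*(A;\bQ/\bZ)$ is
independent of the choice. It depends only on the ring spectrum $A$.

Given a refinement, model $H\bZ\otimes A$ by a torsion-free differential graded
algebra. We can choose $a,b,c$ and $r$ to be integral chains. The reduction of
$s$ modulo integral chains is a cycle whose class is a possible $\xi$. So the
image of $[rc+as]$ in $H_*(A;\bQ/\bZ)$ is $a\xi$.
\end{proof}

\subsection{The Frobenius endomorphism}\label{sec:frobenius}
Let $B$ be an $E_\infty$ ring with the trivial action of $C_2$. There are two
$E_\infty$ maps from $B$ to the Tate construction $B^{tC_2}$
\cite[\S IV.1]{NS18}. The first is the composite
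\[
 \iota\colon B\xrightarrow{\mathrm{triv}}B^{hC_2}\to B^{tC_2}.
\]
The second is the Tate-valued Frobenius. It sends $x\in\pi_0B$ to the image of
the total square $\mathcal P(x)\in\pi_0B^{hC_2}$, a class which restricts to
$x^2\in\pi_0B$.

\begin{prop}\label{prop:frobenius}
Let $B$ be an $E_\infty$ ring whose underlying spectrum is a finite sum of
shifts of $\bS^\wedge_2$, or a finite sum of shifts of $KU^\wedge_2$. Let
$L=\pi_0B/\mathrm{torsion}$. Then $B\otimes\bQ$ has an $E_\infty$ endomorphism
$\varphi$ such that
\[
 \varphi(L)\subset L\qquad\text{and}\qquad
 \varphi(x)\equiv x^2\pmod{2L}\quad\text{for all }x\in L.
\]
The map $\pi_0\varphi$ is $\bQ_2$-linear.
\end{prop}
\begin{proof}
In the first case $\iota$ is an equivalence, by Lin's theorem that
$\bS^{tC_2}\simeq\bS^\wedge_2$ \cite{Lin80}. In the second case $\iota$ is a
rationalization, because $(KU^\wedge_2)^{tC_2}$ is even periodic with
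\[
 \pi_0(KU^\wedge_2)^{tC_2}=\bZ_2(\!(t)\!)/\big((1+t)^2-1\big)=\bQ_2.
\]
In both cases we define $\varphi$ by rationalizing the Tate-valued Frobenius and
composing with the inverse of $\iota\otimes\bQ$.

Let $x\in\pi_0B$. In the first case there is $y\in\pi_0B$ such that
$\mathcal P(x)$ and $\mathrm{triv}(y)$ agree in $\pi_0B^{tC_2}$. The map
\[
 \pi_0(H\bF_2\otimes B)^{hC_2}\to\pi_0(H\bF_2\otimes B)^{tC_2}
\]
is injective, so the two classes agree in its source. Restricting to the
trivial group gives $x^2=y$ in $H_0(B;\bF_2)=L/2$.

In the second case, the map $\mathrm{triv}$ and the transfer give an
equivalence $B\oplus B\to B^{hC_2}$. Indeed, the $2$-adic $K$-theory of $BC_2$
is free on the trivial and regular representations. Write
$\mathcal P(x)=\mathrm{triv}(y)+\mathrm{tr}(z)$. Transfers vanish in $B^{tC_2}$,
so $\varphi(x)=y$, and restriction gives $x^2=y+2z$.

Finally, an additive endomorphism of a finitely generated $\bZ_2$-module is
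$\bZ_2$-linear.
\end{proof}

\section{The examples}\label{sec:examples}

We construct two extensions of nonunital rings by a sphere. In the first the
sphere represents $\pm2^kf$. In the second it represents three times a Massey
product. The ring $R$ is obtained by identifying the two spheres.

\subsection{Killing a multiple of the quadric}

\begin{prop}\label{prop:quadric}
For each even $n\ge2$ there are an integer $k\ge0$ and a fiber sequence
\[
 I\to\bar A\to\bS^1(2)
\]
of nonunital $\bN$-graded $E_n$ rings in positive weights such that:
\begin{enumerate}
\item Each $I_j$ is a finite sum of copies of $\bS$, and
$H_*(\bS\oplus I)\cong D$ as graded rings.
\item The connecting map $\bS(2)\to I$ represents $\pm2^kf$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $C=\Sigma^\infty_+\bN^6$, graded by total degree. It is a connected
$E_\infty$ ring with $\pi_0C=H_*C=P$. For $g\in P_2$, let $C/g$ be the cofiber
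of the $C$-module map $C\otimes\bS(2)\to C$ given by $g$. Multiplication by $2$
on $\bS(2)$ induces maps $C/2^{k+1}f\to C/2^kf$ under $C$. Define a tower of
$C$-modules under $C$ by
\[
 M^k=(C/f)_{\le4}\times_{(C/f)_{\le2}}(C/2^kf)_{\le2}.
\]
In weights $j=3,4$ this tower is constant, and its value is a sum of copies of
$\bS$ with homology $D_j$. The cofiber $M^k/C$ vanishes in weights $0$ and $1$
and is $\bS^1$ in weight $2$. The maps in the tower have degree $2$ on this
sphere.

Let $F^k$ be the free $E_n$ $C$-algebra on $C\to M^k$. The $j$th quotient in
Lemma~\ref{lem:filtration} begins in weight $2j$. So $M^k\to F^k$ is an
equivalence in weights at most $3$, and in weight $4$ its cofiber is
\[
 \big(E_n(2)_+\otimes\bS^1\otimes\bS^1\big)_{h\Sigma_2}
 \simeq\Sigma^{\infty+1}\RP^n.
\]
Let $\partial_k\colon\Sigma^{\infty+1}\RP^n\to\Sigma(C/f)_4$ be the boundary
map. By naturality $\partial_k=\partial_0\circ h^k$, where $h$ is the self-map
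of $\Sigma^{\infty+1}\RP^n$ induced by the degree $2$ map of $\bS^1$.

The degree $2$ map is null after tensoring with $H\bF_2$, so $h$ is zero on
mod~$2$ homology. Since $n$ is even, the reduced homology of $\RP^n$ is killed
by $2$. The telescope of $h$ is therefore acyclic and bounded below, hence
zero. As $\RP^n$ is finite, $h^k$ is null for some $k$. Fix such a $k$.

Now $F^k_4\simeq(C/f)_4\oplus\Sigma^{\infty+1}\RP^n$. Apply
Lemma~\ref{lem:top} to $F^k_{\le4}$ and the second summand. The result is an
$E_n$ ring $A$ under $C$, with underlying graded spectrum $M^k$ and with
$A_{\le2}=F^k_{\le2}$. Lemma~\ref{lem:principal} supplies a map
$A\to\bS\oplus\bS^1(2)$, and hence a map $\bar A\to\bS^1(2)$. Let $I$ be the
fiber of the latter.

The square in that lemma gives an $E_n$ map $C\to\bS\oplus I$ which is an
equivalence in weights at most $2$. In weights $3$ and $4$ this map is the
projection $C\to C/f$. This proves (1). In weight $2$ the fiber sequence is
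$C_2\to(C/2^kf)_2\to\bS^1$, which proves (2).
\end{proof}

\subsection{A fractional Massey product}

\begin{prop}\label{prop:massey}
There is a fiber sequence $J\to\bar W\to\bS^1(1,1,1)$ of nonunital
$\bN^3$-graded $E_\infty$ rings in which
\[
 \bar W\simeq\bS^1(1,0,0)\oplus\bS^3(0,1,0)\oplus\bS^{-5}(0,0,1)\oplus
 (\Sigma^{-2}\bS/3)(0,1,1).
\]
Let $a,b,c\in H_*J$ be the generators given by the first three summands. Then
$bc$ generates $H_{-2}J=\bZ/3$, and $\langle a,b,c\rangle=z/3$ in
$H_0(\bS\oplus J;\bQ)$, where $z$ generates $H_0J=\bZ$.
\end{prop}
\begin{proof}
Let $C$ be the free $E_\infty$ ring on classes $a,b,c$ of the stated degrees and
weights. Let $M$ be the $C$-module obtained from $C$ by attaching free cells
$r,s,t$ along $ab$, $3bc$ and $ac$. The sum of the weights of any two of these
cells is not bounded by $(1,1,1)$. By Lemma~\ref{lem:filtration}, $M$ and the
free $E_\infty$ $C$-algebra on $C\to M$ therefore have the same truncation at
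$(1,1,1)$. This makes $M_{\le(1,1,1)}$ an $E_\infty$ ring. Rationally it is the
truncation of the free graded commutative algebra on $a,b,c,r,s,t$ with
\[
 dr=ab,\qquad ds=3bc,\qquad dt=ac.
\]

The parts of $M$ of weights $(1,1,0)$ and $(1,0,1)$ vanish, and the part of
weight $(0,1,1)$ is $\Sigma^{-2}\bS/3$. The part of weight $(1,1,1)$ has one
cell $abc$ of dimension $-1$ and three cells of dimension $0$, with
\[
 d(rc)=abc,\qquad d(as)=-3abc,\qquad d(tb)=-abc.
\]
So it is $\bS\oplus\bS$, and its integral homology has basis
\[
 z=3rc+as,\qquad z'=rc+tb.
\]
Moreover $\langle a,b,c\rangle=[rc+\frac13as]=z/3$.

Use Lemma~\ref{lem:top} to kill $z'$, and call the result $\bS\oplus J$. Use it
again to kill $z$, and call the result $W$. Lemma~\ref{lem:principal}, applied
to $\bS\oplus J\to W$, gives the fiber sequence.
\end{proof}

\subsection{The finite example}
From now on all gradings are by $\bN$. We triple the weights in
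Proposition~\ref{prop:quadric}, and we regrade Proposition~\ref{prop:massey}
along $(i,j,l)\mapsto2(i+j+l)$. Both fiber sequences then end in $\bS^1(6)$.
Define a graded spectrum
\[
 R=\bigoplus_{j=0}^4(\bS\otimes D_j)(3j)\ \oplus\
 (\bS^1\oplus\bS^3\oplus\bS^{-5})(2)\ \oplus\ (\Sigma^{-2}\bS/3)(4),
\]
where $\bS\otimes D_j$ denotes a sum of copies of $\bS$ with homology $D_j$.

\begin{prop}\label{prop:R}
There is a graded ring spectrum structure on $R$ such that:
\begin{enumerate}
\item $H_*R=D\oplus\bZ\{a,b,c\}\oplus\bZ/3\{bc\}$. Here $D$ is a subring, its
ideal $\fm$ annihilates the other summands, and the only nonzero products of
two of $a,b,c$ are $bc=-cb$.
\item For every finite $n$ it has a graded $E_n$ refinement in which
$\langle a,b,c\rangle=\pm2^kf/3$ for some $k\ge0$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix an even $n\ge2$. Let $N$ be the fiber of the map of nonunital $E_n$ rings
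\[
 \bar A\times\bar W\to\bS^1(6)\times\bS^1(6)\xrightarrow{\ +\ }\bS^1(6).
\]
Since $\bar W$ vanishes in weight $6$, we have $N\simeq I\oplus\bar W$ as graded
spectra. Hence $\bS\oplus N\simeq R$, and we choose the equivalence to respect
the given identifications of homology.

There is a map $I\times J\to N$ of nonunital $E_n$ rings. On $I$ it is the
inclusion of the first summand. On $J$ it is the equivalence with $\bar W$ in
weights $2$ and $4$. In weight $6$ it sends $z$ to $\pm2^kf$, by
Proposition~\ref{prop:quadric}(2). The map is surjective on homology, which
gives (1). Naturality of Massey products gives
$\langle a,b,c\rangle=\pm2^kf/3$.

We now have a graded multiplication $\mu_n\colon R\otimes R\to R$ for each even
$n$. These all have the same unit and agree on rational homology. Since $R$ is
finite, only finitely many homotopy classes of maps $R\otimes R\to R$ induce a
given map on rational homology. One class therefore occurs as $\mu_n$ for
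infinitely many $n$, and it has the required properties.
\end{proof}

\subsection{The connective example}\label{sec:connective}
The Whitehead filtration of an $E_\infty$ ring is multiplicative, so
$w\mapsto\tau_{\ge4w}ku$ is a graded $E_\infty$ ring. Define a ring spectrum by
the weightwise tensor product
\[
 R'=\bigoplus_w\tau_{\ge4w}ku\otimes R_w .
\]
It is connective with finitely generated homotopy groups, and $\pi_0R'=\bZ$.

Each graded $E_n$ refinement of $R$ gives an $E_n$ refinement of $R'$ and an
$E_n$ map $R'\to ku\otimes R$. If $u\in\pi_2ku$ is the Bott class, this map
identifies
\begin{equation}\label{eq:Rprime}
 H_*(R';\bQ)=\bigoplus_w u^{2w}\bQ[u]\otimes H_*(R_w;\bQ)
 \ \subset\ \bQ[u]\otimes H_*(R;\bQ).
\end{equation}
In particular $R'$ satisfies \eqref{eq:odd}, and the summand belonging to $D_j$
begins in degree $12j$.

The external products $a'=u^4a$, $b'=u^4b$ and $c'=u^4c$ are integral homology
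classes of degrees $9$, $11$ and $3$, and $a'b'=0$. In the refinements coming
from Proposition~\ref{prop:R} we have
\begin{equation}\label{eq:masseyprime}
 \langle a',b',c'\rangle=\pm2^ku^{12}f/3 .
\end{equation}

\section{The main theorems}

\subsection{Proof of Theorem A}\label{sec:proofA}
We restate the theorem for the rings just constructed. The algebraic input is
Lemma~\ref{lem:iterate}, which is proved at the end of the paper.

\begin{thmA}
The finite ring spectrum $R$ and the connective ring spectrum $R'$ of finite
type have $E_n$ refinements for every finite $n$. Neither has an $E_\infty$
refinement.
\end{thmA}
\begin{proof}
The $E_n$ refinements were constructed in Section~\ref{sec:examples}.

Suppose that $R$ has an $E_\infty$ refinement, which need not be graded. Let
$m=\langle a,b,c\rangle\in D\otimes\bQ$ be its Massey product. By
Propositions~\ref{prop:fractional} and \ref{prop:R}, $m\equiv\pm2^kf/3$ modulo
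$D$. So $m$ has a nonzero component in $D_2\otimes\bQ$.

Apply Proposition~\ref{prop:frobenius} to $B=R^\wedge_2$. Here
$L=D\otimes\bZ_2$ and $\pi_*B\otimes\bQ=H_*(R;\bQ_2)$. The latter is
one-dimensional in each of the degrees $1$, $3$ and $-5$. So $\varphi$
multiplies $a,b,c$ by scalars $\alpha,\beta,\gamma\in\bQ_2$, and
\[
 \varphi(m)=\langle\alpha a,\beta b,\gamma c\rangle=\alpha\beta\gamma\,m .
\]
By Lemma~\ref{lem:iterate}, some $\varphi^j(m)$ is nonzero and has zero
component in $D_2\otimes\bQ_2$. No scalar multiple of $m$ has both properties,
so we have a contradiction.

Now suppose that $R'$ has an $E_\infty$ refinement. The integral homology of
the summand $\tau_{\ge24}ku\otimes R_6$ in degree $24$ is $u^{12}D_2$. By
Proposition~\ref{prop:fractional} and \eqref{eq:masseyprime}, the Massey product
$\langle a',b',c'\rangle$ has a nonzero component in $u^{12}D_2\otimes\bQ$.

Let $B=(R'[u^{-1}])^\wedge_2$. This is an $E_\infty$ ring under $R'$ with
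underlying spectrum $KU^\wedge_2\otimes R$, and
\[
 \pi_*B=\bZ_2[u^{\pm1}]\otimes\big(D\oplus\bZ\{a,b,c\}\big).
\]
Proposition~\ref{prop:frobenius} applies, again with $L=D\otimes\bZ_2$. Let
$U\subset D\otimes\bQ_2$ be the $\bQ_2$-span of those Massey products of three
odd classes in $\pi_*B\otimes\bQ$ which lie in degree $0$. Then
$\varphi(U)\subset U$, since $\varphi$ preserves Massey products.

By trilinearity, $U$ is spanned by powers of $u$ times the products
$\langle v_1,v_2,v_3\rangle$ with $v_i\in\{a',b',c'\}$. These products come from
$H_*(R';\bQ)$, where they have degree at most $34$. The summands of
\eqref{eq:Rprime} belonging to $D_3$ and $D_4$ vanish below degree $36$. Hence
\[
 U\subset(D_0\oplus D_1\oplus D_2)\otimes\bQ_2 .
\]
On the other hand, $m=u^{-12}\langle a',b',c'\rangle$ lies in $U$ and has a
nonzero component in $D_2\otimes\bQ_2$. By Lemma~\ref{lem:iterate}, some
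$\varphi^j(m)\in U$ has a nonzero component in $D_4\otimes\bQ_2$. This is again
a contradiction.
\end{proof}

\begin{rmk}
The theorem concerns the given multiplications. The underlying spectra of $R$
and $R'$ carry other multiplications which are $E_\infty$, namely the trivial
square-zero extensions of $\bS$ and of $ku$. The argument uses the two primes
$2$ and $3$. It does not produce a $p$-local example, or an example which is
both finite and connective.
\end{rmk}

\subsection{Theorem B: the $p$-complete case}\label{sec:proofB}

\begin{thmB}
Let $X$ be the $p$-completion of a finite spectrum, or of a connective spectrum
with finitely generated homotopy groups. If a ring spectrum structure $\mu$ on
$X$ has an $E_n$ refinement for every finite $n$, then it has an $E_\infty$
refinement.
\end{thmB}
\begin{proof}
We work with one-colored $\infty$-operads. Their limits and filtered colimits
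are computed in each arity. An $\cO$-algebra structure on $X$ is a map
$\cO\to\End(X)$.

Let $A_j=\Tot_j(H\bF_p^{\otimes\bullet+1})$. These form a tower of connective
$E_\infty$ rings whose homotopy groups are finite $p$-groups. Since $X$ is
bounded below and $p$-complete, $X\simeq\lim_jA_j\otimes X$ \cite{Bou79}. In the
finite case, let $F_j$ be the functor $A_j\otimes-$ to $A_j$-modules. In the
connective case, let $F_j$ be the functor $\tau_{\le j}(A_j\otimes-)$ to
$j$-truncated connective $A_j$-modules. Either way we have a tower of symmetric
monoidal functors, with
\[
 \End(F_jX)(k)\simeq\Map(X^{\otimes k},F_jX),\qquad
 \End(X)\simeq\lim_j\End(F_jX).
\]
All homotopy sets of the spaces $\End(F_jX)(k)$ are finite.

Call an operad \emph{finite} if it is built by finitely many colimits of finite
shape from free operads on one operation. Such operads are compact. The small
object argument expresses $E_\infty$ as the colimit of a sequence
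$\cO_0\to\cO_1\to\cdots$ of finite operads, where $\cO_0$ is free on a binary
operation. Each map $\cO_j\to E_\infty$ factors through some $E_n$ with $n\ge2$.

Let $Y_j\subset\Map(\cO_j,\End(F_jX))$ be the union of the components on which
the binary operation is $F_j\mu$. It is nonempty by hypothesis. The set
$\pi_0Y_j$ is finite because $\cO_j$ is finite. Hence $\lim_j\pi_0Y_j$ is
nonempty, and so is $\lim_jY_j$.

A point of $\lim_jY_j$ is an $E_\infty$ structure on $X$ whose multiplication
agrees with $\mu$ in each $[X\otimes X,F_jX]$. The $\lim^1$ term in the Milnor
sequence for $[X\otimes X,X]$ vanishes, since the groups involved are finite.
So this multiplication is $\mu$, and the multiplication determines the unit.
\end{proof}

\begin{cor}
The rationalizations and all $p$-completions of the ring spectra $R$ and $R'$
have $E_\infty$ refinements, although $R$ and $R'$ do not.
\end{cor}
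\begin{proof}
Completion preserves $E_n$ rings, so Theorem~B applies to the $p$-completions.
A rational ring spectrum is determined by its graded homotopy ring, which is a
commutative differential graded algebra with zero differential.
\end{proof}

\subsection{Computational lemmas}\label{sec:lemmas}
It remains to analyze the lifts of Frobenius on the ring \eqref{eq:D}. In this
section $P$ and $D$ have coefficients in $\bZ_2$, and $\varphi$ is a
$\bZ_2$-algebra endomorphism of $D$ with $\varphi(g)\equiv g^2\pmod2$ for all
$g$. The quadric $f$ is irreducible over $\bZ_2$ and over $\bF_2$, so $P/f$ and
$P/(2,f)$ are domains.

\begin{lem}\label{lem:linear}
$\varphi(\fm)\subset\fm^2$.
\end{lem}
\begin{proof}
The ideal $\fm$ is the nilradical of $D$, so $\varphi$ preserves it. Write
\[
 \varphi(x_i)\equiv\alpha_i+p_i,\qquad\varphi(y_i)\equiv\beta_i+q_i
 \pmod{\fm^3},
\]
with $\alpha_i,\beta_i\in P_1$ and $p_i,q_i\in P_2$. Then $p_i\equiv x_i^2$ and
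$q_i\equiv y_i^2$ modulo $2$. The components of $\varphi(f)$ in degrees $2$ and
$3$ are
\[
 g_2=\sum_i\alpha_i\beta_i,\qquad g_3=\sum_i(\alpha_iq_i+\beta_ip_i).
\]

Suppose that one of the linear forms is nonzero, say $\alpha_1$. In degrees $3$
and $4$, the relation $\varphi(x_1)\varphi(f)=0$ gives
\[
 \alpha_1g_2=0,\qquad\alpha_1g_3+p_1g_2=0\qquad\text{in }P/f.
\]
Hence $g_2=g_3=0$ in $P/f$, and so $g_3=\gamma f$ in $P$ for a linear form
$\gamma$. Divide the forms $\alpha_i,\beta_i,\gamma$ by the largest power of $2$
dividing all of them, and reduce modulo $2$. This gives a relation
\[
 \sum_i(\bar\alpha_iy_i^2+\bar\beta_ix_i^2)=\bar\gamma f
\]
over $\bF_2$ in which the linear forms are not all zero.

If $\bar\gamma\ne0$, the right side contains a squarefree monomial and the left
side does not. So $\bar\gamma=0$. The monomials $vw^2$, for ordered pairs
$(v,w)$ of variables, are distinct. So all $\bar\alpha_i$ and $\bar\beta_i$
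vanish as well, a contradiction.
\end{proof}

It follows that $\varphi(\fm^2)\subset\fm^4=D_4$ and $\varphi(\fm^3)=0$.

\begin{lem}\label{lem:injective}
The maps $D_1\to D_2$ and $D_2\to D_4$ induced by $\varphi$ are injective.
\end{lem}
\begin{proof}
The first map is injective modulo $2$, where it is the squaring map on linear
forms.

For the second, put $e_i=x_iy_i$. Define a linear map
$\lambda\colon P_4\to\bZ/4$ by
\[
 \lambda(e_i^2)=2,\qquad\lambda(e_ie_j)=1\quad(i\ne j),
\]
and $\lambda=0$ on all other monomials. Then $\lambda(fe_i)=2+1+1=0$, and
$\lambda(fv)=0$ for every other quadratic monomial $v$. So $\lambda$ is defined
on $D_4$. It takes even values on monomials which are not squarefree.

Suppose that $g\in D_2$ is not divisible by $2$ and that $\varphi(g)=0$. Then
$g^2=0$ in the domain $P/(2,f)$, so $g=f+2h$ for some $h\in P_2$. In the
notation of the previous proof, write $p_i=x_i^2+2p_i'$ and $q_i=y_i^2+2q_i'$.
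Then
\[
 \varphi(g)\equiv\sum_ie_i^2+2\sum_i(x_i^2q_i'+y_i^2p_i')+2h^2\pmod4 .
\]
Modulo $4$, the last two terms are twice a combination of monomials which are
not squarefree. Hence $\lambda(\varphi(g))=3\cdot2\ne0$ in $\bZ/4$, a
contradiction.
\end{proof}

\begin{lem}\label{lem:iterate}
Suppose that $m\in D\otimes\bQ$ has a nonzero component in degree $2$. Then for
$j=1$ or $j=2$, the element $\varphi^j(m)$ lies in $(D_0\oplus D_4)\otimes\bQ$
and has a nonzero component in degree $4$.
\end{lem}
\begin{proof}
Let $m_i$ be the component of $m$ in degree $i$. If $m_1=0$, then
$\varphi(m)=m_0+\varphi(m_2)$, and $\varphi(m_2)$ is a nonzero element of
$D_4\otimes\bQ$ by Lemma~\ref{lem:injective}. If $m_1\ne0$, then by
Lemmas~\ref{lem:linear} and \ref{lem:injective} the element $\varphi(m)$ has
zero component in degree $1$ and nonzero component in degree $2$. The first
case applies to it.
\end{proof}

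\end{document}
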